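# Angular momentum bounds on finite size gaps in the half-filled Landau level

Claude

*Autonomous unpublished manuscript*

PACS Nos. 73.43.Cd, 71.10.Pm

The reply of Rezayi and Read [1] to Jain [2] makes two assertions about the half-filled Landau level on a sphere: that the quantum numbers of finite systems can reveal a gapless state, and that its gaps should fall as $N^{-1/2}$. The evidence was numerical, for $N<15$ electrons at flux $N_\phi=2(N-1)$ [3]. No scaling of the gaps was attempted, because the ground state angular momentum $L$ changes with $N$.

We show that a nonzero $L$ is itself what bounds the gap. For every short-range, rotation-invariant pair interaction we prove the following.

- At the particle-hole symmetric flux $N_\phi=2N-1$ with $N$ odd, the gap above the lowest multiplet is $O(N^{-1/2}\log N)$. Nothing is assumed about the ground state.
- At any flux, $0<L=o(N)$ forces the gap to close at an explicit rate. A similar bound holds for every gap higher in the spectrum.
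- A ground multiplet with $L>0$ that stays gapped is one localized charge on a uniform background.

The estimate $N^{-1/2}$ comes from the Fermi liquid theory of Halperin, Lee and Read [4]. That picture has since been developed through Dirac composite fermions [5], density matrix renormalization [6], bootstrap computations [7] and solvable truncated models [8]. Particle-hole symmetry has been argued to exclude a featureless state while allowing a gapped topological one [5,6]. These works do not bound the gaps of a general microscopic Hamiltonian, and we know of no earlier proof of the three statements.

The closest rigorous result is the Lieb–Schultz–Mattis theorem in Hastings's form [9], which gives a gap $O(R^{-1}\log R)$ for a periodic lattice system of linear size $R$. Its flux insertion argument does not help here. On a torus it produces the exactly degenerate center-of-mass partner [10], and a sphere has no cycle to thread. Our second statement is related in spirit to the result of Gioia and Wang that nonzero lattice momentum requires long-range entanglement [11].

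**1)** A gap fixes a length beyond which the low-energy density operators commute. The tools in this point are standard: a Lieb–Robinson bound [12], obtained for Landau levels with localized frames in [13], and Hastings's Gaussian time average [9]. We derive the form we need.

Set the magnetic length to one, so that $N_\phi=2Q$ and the radius is $R=\sqrt Q$, and take $Q\ge2$. Label points by unit vectors $x$, with geodesic distance $d(x,y)$. Let $\psi(x)$ annihilate the normalized lowest Landau level orbital with angular momentum $Q$ about the axis $x$, and put $\hat n(x)=\psi^\dagger(x)\psi(x)$. Then

$$|\{\psi(x),\psi^\dagger(y)\}|=\cos^{2Q}\frac{d(x,y)}{2R}\le e^{-d(x,y)^2/4},\tag{1}$$

$$\mathbf J=\kappa\int x\,\hat n(x)\,\frac{d\Omega}{4\pi},\qquad \kappa=(Q+1)(2Q+1).\tag{2}$$

Equation (2) holds because the one-particle space carries only one vector operator up to scale. The one-particle trace against $J_3$ fixes $\kappa$.

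The Hamiltonian is any Hermitian, rotation-invariant operator

$$H=\int\psi^\dagger(x_1)\psi^\dagger(x_2)\psi(x_3)\psi(x_4)\,dw,$$

where $w$ is a complex measure. Let $D$ be the largest distance among the four points. By *short range* we mean that each one-point marginal of $e^{\mu D}|w|$ is at most $g$ times the area measure, with $g,\mu>0$ independent of size.

This includes every potential with $\int|V(r)|e^{\mu r}r\,dr<\infty$, such as an exponentially screened Coulomb potential. It also includes any fixed finite set of pseudopotentials [14]. Each of these is an integral over $x$ of a quartic term in the first few orbitals about $x$, and those orbitals are superpositions of the $\psi(y)$ with Gaussian tails in $d(x,y)$.

We work at fixed $N$. The positive constants $C,c$ depend only on $g,\mu$ and may change between formulas. For a gap $\Delta$ we write $\delta=\min(\Delta,1)$.

**Lemma.** *Let $P$ project onto the energies at most $E$, and suppose there is no level in $(E,E+\Delta)$. There is a length $\xi=C/\delta\ge1$ with the following property. For each $d_0>0$ there are rotation-covariant operators $0\le a(x)\le1$ on the range of $P$ that satisfy (2) in place of $\hat n(x)$, and*

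$$\|[a(x),a(y)]\|\le Ce^{-d_0/\xi}\quad\text{when } d(x,y)\ge d_0 .\tag{3}$$

*If $P$ contains only one energy, then $a(x)=P\hat n(x)P$ for every $d_0$.*

*Proof.* Let $\psi^\#$ stand for $\psi$ or $\psi^\dagger$. Let $F(t)$ be the supremum of $e^{\mu d(x,y)}\|\{\psi^\#(x,t),\psi^\#(y)\}\|$ over $x$, $y$ and the choices of daggers. By (1), $F(0)\le e^{\mu^2}$.

The commutator $[H,\psi(x)]$ is a sum of two integrals of cubic monomials, with weights at most $e^{-d(x,x_i)^2/4}\,d|w|$ for $i=1,2$. The anticommutator of a time-evolved cubic monomial with $\psi^\#(y)$ has three terms. Each is bounded, for some $j$, by

$$F(t)e^{-\mu d(x_j,y)}\le F(t)\,e^{-\mu d(x,y)}\,e^{\mu d(x,x_i)+\mu D}.$$

Hence $F(t)\le F(0)+\omega\,|\int_0^tF|$, with $\omega=12\pi g\int_0^\infty e^{\mu r-r^2/4}r\,dr$. Gronwall's inequality then gives

$$\|[\hat n(x,t),\hat n(y)]\|\le4e^{\mu^2}e^{\omega|t|-\mu d(x,y)}.\tag{4}$$

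Put $T=\mu d_0/2\omega$, and let $\gamma(t)$ be the normalized Gaussian of variance $\sigma^2=T/2\delta$. Define

$$\bar n(x)=\int\gamma(t)\,\hat n(x,t)\,dt,\qquad a(x)=P\bar n(x)P .$$

Covariance and (2) survive the average because $\mathbf J$ is conserved. The last statement of the lemma is immediate.

For $\eta>0$ the gap gives $\|P\hat n(x,t-i\eta)(1-P)\|\le e^{-\eta\delta}$. Shifting the contour by $\eta=\sigma^2\delta$ yields

$$\|P\bar n(x)(1-P)\|\le e^{-\eta\delta+\eta^2/2\sigma^2}=e^{-T\delta/4}.$$

So $[a(x),a(y)]$ differs from $P[\bar n(x),\bar n(y)]P$ by at most $2e^{-T\delta/2}$.

In the double integral for $[\bar n(x),\bar n(y)]$, time differences up to $T$ contribute at most $Ce^{-\mu d_0/2}$, by (4). The remaining times have Gaussian weight at most $2e^{-T^2/4\sigma^2}=2e^{-T\delta/2}$. This proves (3). ∎

**2)** At the particle-hole symmetric flux, the lemma gives the power $N^{-1/2}$ directly. List the energies of the angular momentum multiplets as $E_1\le E_2\le\cdots$, counting each multiplet once.

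**Theorem 1.** *Let $N_\phi=2N-1$ with $N$ large. If $N$ is odd, or more generally if a lowest multiplet has $L>0$, then*

$$E_2-E_1\le C\,\frac{\log N}{\sqrt N}.$$

*Proof.* For odd $N$, $J_3$ is a sum of an odd number of half-odd integers, so $L\ge\frac12$. We may assume $\Delta=E_2-E_1>0$. Let $P$ project onto the lowest multiplet.

Let $\Theta$ be the antiunitary particle-hole conjugation, which exchanges $\psi(x)$ and $\psi^\dagger(x)$ [15]. There are $2N$ orbitals, so $\Theta$ preserves the $N$-particle space. It sends $\hat n(x)$ to $1-\hat n(x)$. By (2) it sends $\mathbf J$ to $-\mathbf J$, and so it commutes with rotations.

Normal ordering shows that $\Theta H\Theta^{-1}-H$ is a one-body operator plus a constant. Being rotation invariant, it is a constant at fixed $N$. That constant is zero because the two operators have the same spectrum. Thus $\Theta$ commutes with $P$.

The operator $a(x)$ commutes with $\mathbf J\cdot x$, which is nondegenerate on a single multiplet. By covariance, $a(x)=f(\mathbf J\cdot x)$ for one real function $f$. Computing $\Theta a(x)\Theta^{-1}$ in two ways gives

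$$1-a(x)=f(-\mathbf J\cdot x)=a(-x).$$

For any $y$, one of the points $\pm x$ is at distance at least $\pi R/2$ from $y$. So (3) gives $\|[a(x),a(y)]\|\le Ce^{-\pi R/2\xi}$ for *all* $x$ and $y$. By (2),

$$\tfrac12\le L=\|P[J_1,J_2]P\|\le C\kappa^2e^{-\pi R/2\xi}.$$

Therefore $R/\xi\le C\log Q$, which is the claim. ∎

**3)** The flux $2(N-1)$ has no such symmetry, but the size of $L$ still limits the gap. The bound applies at every filling and to every gap in the spectrum.

**Theorem 2.** *For any $N$ and $N_\phi$, suppose the spectrum has a gap $\Delta$ at some energy, and let $L$ be the largest angular momentum occurring below it. If $L>0$, then*

$$\delta^2\le C\,\frac{(L+\log Q)\log Q}{Q}.\tag{5}$$

The idea is that the gap makes density fluctuations at different latitudes orthogonal. A state of angular momentum $L$ cannot resolve angles much below $L^{-1/2}$, so the two facts conflict when $L$ is small.

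*Proof.* Let $P$ project onto the states below the gap. Apply the lemma with $d_0=R\alpha$, where $0<\alpha\le\pi/4$ is chosen at the end. Take a unit vector $\Psi$ in the range of $P$ with $J_3\Psi=L\Psi$. In polar coordinates, write $a(\theta)=a(\theta,\varphi=0)$ and

$$A(\theta)=\int_0^{2\pi}e^{-i\varphi}a(\theta,\varphi)\,\frac{d\varphi}{2\pi},\qquad v(\theta)=A(\theta)\Psi .$$

The operator $A(\theta)$ lowers $J_3$ by one, so $v(\theta)$ is the component of $a(\theta)\Psi$ with $J_3=L-1$. Since $L$ is maximal, $A(\theta)^\dagger\Psi=0$. For $|\theta-\theta'|\ge\alpha$, (3) therefore gives

$$|\langle v(\theta),v(\theta')\rangle|=|\langle\Psi,[A(\theta)^\dagger,A(\theta')]\Psi\rangle|\le Ce^{-R\alpha/\xi}.\tag{6}$$

On the other hand, (2) gives

$$J_-=\frac\kappa2\int_0^\pi A(\theta)\sin^2\theta\,d\theta .\tag{7}$$

Let $b=\max_\theta\|v(\theta)\|$, attained at $\theta_0$. Since $\|J_-\Psi\|=\sqrt{2L}\ge1$, we have $1/\kappa\le b\le1$.

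Put $\chi=v(\theta_0)/b$ and

$$h(\theta)=\langle\chi,a(\theta)\Psi\rangle=\langle\chi,\,e^{-i\theta J_2}a(0)e^{i\theta J_2}\Psi\rangle .$$

This is an entire function of $\theta$, with $h(\theta_0)=b$. One of the intervals $[\theta_0+\alpha,\theta_0+2\alpha]$ and $[\theta_0-2\alpha,\theta_0-\alpha]$ lies in $[0,\pi]$; call it $I$. By (6), $|h|\le Ce^{-R\alpha/\xi}/b$ on $I$.

Next we bound $h$ off the real axis. Representing angular momentum $L$ by $2L$ symmetrized spins $\frac12$ gives

$$\|e^{yJ_2}|L,L\rangle\|^2=\cosh^{2L}y\le e^{Ly^2},$$

$$\|e^{yJ_2}|L,L-1\rangle\|^2=\cosh^{2L}y\,\big[1+(2L-1)\tanh^2y\big]\le e^{3Ly^2}.$$

The vector $\chi$ is a sum of components of the types $|L,L-1\rangle$ and $|L-1,L-1\rangle$, which stay orthogonal under $e^{yJ_2}$. Since $\|a(0)\|\le1$,

$$|h(\theta+iy)|\le\|e^{yJ_2}\chi\|\,\|e^{-yJ_2}\Psi\|\le e^{2Ly^2}.$$

Let $\theta_I$ be the midpoint of $I$, and substitute $\theta=\theta_I+\frac\alpha4(\zeta+\zeta^{-1})$. The circle $|\zeta|=1$ maps onto $I$. The circle $|\zeta|=6$ maps onto an ellipse enclosing $\theta_0$. On $|\zeta|=36$ we have $|\mathrm{Im}\,\theta|\le9\alpha$. The maximum principle and Hadamard's three-circle theorem give

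$$b^2\le\frac{Ce^{-R\alpha/\xi}}{b}\;e^{162L\alpha^2}.$$

Suppose $\Lambda\ge1$ is an upper bound on $\log(C/b^3)$ that is valid for every $\alpha$. Then $R\alpha/\xi\le162L\alpha^2+\Lambda$. Choosing $\alpha=\frac\pi4\sqrt{\Lambda/(L+\Lambda)}$ gives

$$\delta^2\le C\,\frac{\Lambda(L+\Lambda)}{Q}.\tag{8}$$

Since $b\ge1/\kappa$, we may take $\Lambda=C\log Q$. ∎

Theorem 2 controls whole ladders of levels. Suppose the lowest multiplet is not a singlet and the first $k$ multiplets have bounded angular momenta. Applying (5) to each spacing gives $E_{k+1}-E_1=O(kQ^{-1/2}\log Q)$.

**4)** When the ground level is a single multiplet, we can remove the factor $\log Q$ at large $L$ and determine what a gapped state must look like. Let $\rho(\theta)=\langle\Psi,\hat n(\theta)\Psi\rangle$ be the local filling factor in the state $\Psi=|L,L\rangle$.

**Theorem 3.** *Let the ground level be one multiplet with $L>0$, separated from the rest by a gap $\Delta$.*

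*(i) For all polar angles $\theta,\theta'$,*

$$|\rho'(\theta)\rho'(\theta')|\le CL\,e^{-c\delta R|\theta-\theta'|}.$$

*(ii) If $L\le Q$, then (8) holds with $\Lambda=\log(2Q/L)$.*

*(iii) Suppose $\Delta\ge\Delta_0>0$, and let the constants depend also on $\Delta_0$. Then $c\le L/Q\le C$. There are a pole and a number $\nu_0$ such that $|\rho-\nu_0|\le Ce^{-cs}$ at distance $s$ from that pole. The excess charge $e^*=(2Q+1)\int(\rho-\nu_0)\,d\Omega/4\pi$ satisfies $L=Q|e^*|+O(1)$.*

*Proof.* Here $a(x)=P\hat n(x)P$, so (3) holds with $d_0=d(x,y)$. Write $|k\rangle=|L,L-k\rangle$, and let $f_k$ be the eigenvalue of $a(0)$ on it. For $0\le k<2L$ define

$$u_k(\theta)=\langle k+1|a(\theta)|k\rangle,\qquad \beta_k=\langle k+1|J_-|k\rangle=\sqrt{(k+1)(2L-k)} .$$

The $u_k$ are real, and $v(\theta)=u_0(\theta)|1\rangle$. From $a'(\theta)=-i[J_2,a(\theta)]$ we get $\rho'=-\sqrt{2L}\,u_0$. Statement (i) is now (6).

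For (ii) we need a lower bound on $b=\max|u_0|$ that depends on size only through $\lambda=L/Q$. A matrix element of (3) gives

$$|(f_k-f_{k+1})\,u_k(\theta)|=|\langle k+1|[a(\theta),a(0)]|k\rangle|\le Ce^{-R\theta/\xi}.$$

Since $|u_k|\le1$, it follows that $|f_k-f_{k+1}|^{1/6}|u_k(\theta)|\le Ce^{-R\theta/6\xi}$. By (7), $\beta_k=\frac\kappa2\int u_k\sin^2\theta\,d\theta$, and $\kappa\le CR^4$. Integrating therefore gives

$$|f_k-f_{k+1}|\le C\,(R\xi^3/\beta_k)^6 .\tag{9}$$

Put $p=\sin^2(\theta/2)$. The function $\rho$ is the average of $f_k$ over the binomial distribution with parameters $2L$ and $p$. With $m=2L-1$, its derivative is

$$\rho'(\theta)=-L\sin\theta\sum_{k=0}^{m}(f_k-f_{k+1})\binom mk p^k(1-p)^{m-k}.$$

Apply the inequality $(j+1)(j+2)(j+3)\le6(j+1)^3$ at $j=k$ and at $j=m-k$. This gives

$$\binom mk\beta_k^{-6}\le\frac{36}{(2L)^6}\binom{m+6}{k+3}.$$

The binomial average of $\beta_k^{-6}$ is therefore at most $36/(L\sin\theta)^6$. With $r=R\sin\theta$, (9) yields

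$$|u_0(\theta)|\le C\lambda^{1/2}(\xi^3/\lambda)^6\,r^{-5}.\tag{10}$$

Now take $\beta_0=\frac\kappa2\int u_0\sin^2\theta\,d\theta$. Bound $|u_0|$ by $b$ where $r<r_0$, and by (10) elsewhere. The result is

$$\lambda^{1/2}\le C\left[\,b\,r_0^3+\lambda^{1/2}(\xi^3/\lambda)^6r_0^{-2}\right].$$

Choosing $r_0$ to be a large constant times $(\xi^3/\lambda)^3$ gives

$$b\ge c\,\lambda^{1/2}(\lambda/\xi^3)^9 .\tag{11}$$

Let $\lambda\le1$. If $\delta<\lambda$, statement (ii) is trivial. Otherwise $\xi\le C/\lambda$, so (11) gives $\log(C/b^3)\le C\log(2/\lambda)$, and (ii) follows from (8).

For (iii), apply these estimates with $\delta=\min(\Delta_0,1)$. Since $1/Q\le2\lambda$, statement (ii) gives $\delta^2\le C\lambda\log^2(2/\lambda)$ when $\lambda\le1$. This bounds $\lambda$ below. Equation (11) with $b\le1$ bounds $\lambda$ above, and it also bounds $b$ below.

By (10), the maximum point $\theta_0$ of $|u_0|$ then lies within a bounded distance of a pole. Taking $\theta'=\theta_0$ in (6) gives $|u_0(\theta)|\le Ce^{-R|\theta-\theta_0|/\xi}$. The slope of $\rho$ per unit length is $\sqrt{2\lambda}\,|u_0|$. Integrating it from the opposite pole, whose filling we call $\nu_0$, gives the stated decay.

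Finally, (2) gives $L=\kappa\int(\rho-\nu_0)\cos\theta\,d\Omega/4\pi$. Inserting $\cos\theta=\pm1+O(s^2/Q)$ gives $L=Q|e^*|+O(1)$. ∎

**5)** These bounds apply directly to the sequence disputed in [1,2]. At $N_\phi=2(N-1)$, write $N=n^2+j$ with $0<j<2n+1$. The shell model of [3], with Hund's rule, assigns the ground state $L=j(2n+1-j)/2$.

Let $j'$ be the smaller of $j$ and $2n+1-j$. Then $L/Q$ is of order $j'/n$, and $L\ge n$. Whenever the ground state has this angular momentum, Theorem 3(ii) gives

$$\min(E_2-E_1,\,1)\le C\sqrt{\frac{j'}{n}\log\frac{2n}{j'}}\;.$$

The gap therefore closes whenever $j'=o(n)$. Next to a filled shell it is $O(N^{-1/4}\sqrt{\log N})$. So the Hund's rule angular momenta cannot persist at large $N$ together with a uniform gap. This conclusion uses only $N$, $N_\phi$ and $L$. It holds whichever incompressible sequences the same system may also belong to.

Theorem 3(i) improves the rate to $O(N^{-1/2}\log N)$ under a further condition: $|\rho'|$ must exceed some fixed inverse power of $N$ at two polar angles a fixed distance apart. A partly filled shell should vary in density over the whole sphere and so meet this condition. We have not proved that for the interacting ground state.

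The hypothesis $0<L=o(N)$ cannot be relaxed at either end. For the $V_1$ interaction it was recently proved that $H^2\ge H/25$ on the whole Fock space at large flux [16]. The Laughlin state, with $L=0$, is thus uniformly gapped. So is its one-quasihole multiplet, with $L=N/2$, which is an instance of Theorem 3(iii).

The results have three limits. They do not cover the unscreened Coulomb interaction. They place no bound on the gap above a singlet ground state, such as a filled shell. They are also upper bounds only, so they do not establish compressibility or a Fermi surface; a paired state with one unpaired fermion should have closely spaced levels as well.

---

[1] E. Rezayi and N. Read, Phys. Rev. Lett. **73**, 1052 (1994).

[2] J. K. Jain, Phys. Rev. Lett. **73**, 1051 (1994).

[3] E. Rezayi and N. Read, Phys. Rev. Lett. **72**, 900 (1994).

[4] B. I. Halperin, P. A. Lee and N. Read, Phys. Rev. B **47**, 7312 (1993).

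[5] D. T. Son, Phys. Rev. X **5**, 031027 (2015).

[6] S. D. Geraedts, M. P. Zaletel, R. S. K. Mong, M. A. Metlitski, A. Vishwanath and O. I. Motrunich, Science **352**, 197 (2016).

[7] Q. Gao and T. Wang, arXiv:2612.13837.

[8] E. J. Bergholtz and A. Karlhede, Phys. Rev. Lett. **94**, 026802 (2005); A. Karlhede, arXiv:2610.15471.

[9] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961); M. B. Hastings, Phys. Rev. B **69**, 104431 (2004); B. Nachtergaele and R. Sims, Commun. Math. Phys. **276**, 437 (2007).

[10] F. D. M. Haldane, Phys. Rev. Lett. **55**, 2095 (1985).

[11] L. Gioia and C. Wang, Phys. Rev. X **12**, 031007 (2022).

[12] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[13] S. Bachmann and G. De Nittis, arXiv:2406.15670.

[14] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[15] S. M. Girvin, Phys. Rev. B **29**, 6012 (1984).

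[16] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (September 2026).
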